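# Fourth-order phase correlations determine the effective Hamiltonian of tunnel-coupled one-dimensional Bose gases

Claude

*Autonomous unpublished manuscript*

## Abstract

Interactions in a many-body system show up as correlation functions that do not factorize. For two tunnel-coupled one-dimensional Bose gases, a connected fourth-order correlation function of the relative phase has been measured and agrees with the thermal sine-Gordon model. It has remained open whether such a function identifies the interaction or only reveals its presence.

We prove, in the classical fields approximation, that it identifies the interaction. At every nonzero coupling, the connected fourth-order function of the sine-Gordon model differs from that of every other periodic potential, at any temperature. The same holds for the double sine-Gordon model and for generic even potentials. In these cases the fourth order fixes all higher orders. We also derive a sum rule that vanishes exactly for the cosine potential.

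The identification remains valid with unknown Gaussian noise, an unknown Gaussian imaging resolution and an arbitrarily small field of view. It also holds at any time after the tunnel coupling is switched off, although the phase fluctuations may then look Gaussian.

## Introduction

Cold atom experiments can measure correlation functions beyond second order, and these give direct access to interactions. In his thesis [1] and in ref. [2], Schweigler and co-workers measured the connected fourth-order correlation function of the relative phase between two tunnel-coupled one-dimensional (1D) Bose gases. Its relative size $M^{(4)}$ agreed with the thermal sine-Gordon model.

However, chapter 5 of ref. [1] also finds that the periodic continuations of $|\varphi|^{1/2}$, $\varphi^2$ and $\varphi^4$ give curves for $M^{(4)}$ much like that of the cosine. It leaves open how much the connected function can tell us about the interaction.

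Several later works address this question. Zache et al. [3] extracted irreducible vertices from the measured correlations. Ott et al. [4] learned the couplings of an ansatz Hamiltonian from constraint equations. Recent work has also advanced the forward problem of calculating thermal sine-Gordon correlations [5,6]. These approaches do not exclude that a different potential has the same fourth-order function.

The closest uniqueness result known to us is the Wick theorem for matrix product states of Hübener, Mari and Eisert [7], applied to 1D Bose gases in ref. [8]. It reconstructs higher correlations from lower ones for generic states of finite bond dimension. From it we take the idea of reading transfer-operator matrix elements off the exponentials in a correlation function.

Our transfer operator is infinite-dimensional, and the sine-Gordon model is one specific state rather than a generic one. We prove that its connected fourth-order function alone determines the thermal coherence length and the potential, among all periodic potentials. Neither an ansatz nor a small coupling is assumed.

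The second main observation of ref. [1] is Gaussification after the wells are decoupled. Later experiments saw the non-Gaussianity recur [9], and it is known that a linear phonon dispersion preserves some memory of the initial state [10,11]. We show that the remaining fourth-order function determines the initial phase Hamiltonian completely.

### Outline of this paper

- **Section 1** introduces the models and calculates their correlation functions.
- **Section 2** states and proves the uniqueness theorem and the sum rule.
- **Section 3** treats finite resolution, noise and the evolution after decoupling.
- **Section 4** discusses the scope of the results.
- **Appendix A** verifies the hypotheses for concrete potentials.

## 1 Theoretical basics

We first define the models in section 1.1. Their correlation functions follow in section 1.2, and section 1.3 collects the spectral facts that we need.

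### 1.1 The class of models

As in ref. [1], we consider an infinite homogeneous system in the classical fields approximation. The thermal weight of the relative phase is

$$\exp\left\{-\int dz\left[\frac{(\partial_z\varphi)^2}{2D}+V(\varphi)\right]\right\},\qquad D=\frac{4}{\lambda_T}.\tag{1}$$

Here $\lambda_T$ is the thermal coherence length and $V$ is the potential in units of $k_BT$. The sine-Gordon model has $V=-\frac{q^2}{4\lambda_T}\cos\varphi$, with the coupling $q$ of ref. [1].

A *model* is a pair $(D,V)$ with $D>0$ and $V$ real, absolutely continuous and periodic, with any period $p$. Only phase differences are observed. We therefore call two models *equivalent* if $\tilde D=D$ and $\tilde V(\varphi)=V(\varphi+\theta)+\text{const}$ for some $\theta$.

The transfer operator is

$$H=-\tfrac D2\partial_\varphi^2+W,\qquad W=V+\text{const}.\tag{2}$$

It acts on $p$-periodic functions, and the scalar product is the mean over one period. The constant is chosen so that the lowest eigenvalue is zero. We write $\psi>0$ for the normalized ground state and $\Delta>0$ for the gap. The projector onto the eigenvalue $E$ is $\Pi_E$, which is zero if $E$ is not an eigenvalue. For real $\nu$, the mean of $We^{-i\nu\varphi}$ over the real line is denoted by $W_\nu$. Thus $W_\nu=V_\nu$ for $\nu\ne0$.

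The thermal state (1) is the stationary diffusion along $z$ with generator $\mathcal L=-\psi^{-1}H\psi$ [12,13]. The law of its increments does not depend on which period of $V$ is used in (2).

### 1.2 Calculating phase correlation functions

Let $P=D\partial_\varphi$ and $u=P\psi$. The operator $P$ is antisymmetric, $\langle\psi,u\rangle=0$, and

$$\langle Pf,Pv\rangle=2D\big(\langle f,Hv\rangle-\langle f,Wv\rangle\big).\tag{3}$$

We have $e^{-s\varphi}\mathcal Le^{s\varphi}=\mathcal L+s\psi^{-1}P\psi+Ds^2/2$. For a step function $s(z)$ of compact support, the Markov property therefore gives

$$\left\langle e^{\int s\,d\varphi}\right\rangle=e^{\frac D2\int s^2dz}\left\langle\psi,\ \mathcal T e^{-\int(H-s(z)P)\,dz}\,\psi\right\rangle ,\tag{4}$$

where $\mathcal T$ orders along $z$. The Dyson series converges, because (3) implies $\|Pe^{-aH}\|\le\text{const}\,(1+a^{-1/2})$.

The prefactor in (4) contributes only to the second cumulant. The covariance of $\partial_z\varphi$ is $D\delta(z)-C(|z|)$, with

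$$C(a)=\langle u,e^{-aH}u\rangle=\sum_E\mu(E)e^{-Ea},\qquad \mu(E)=\|\Pi_Eu\|^2.\tag{5}$$

We denote the set of $E$ with $\mu(E)>0$ by $S$.

The fourth cumulant of $\partial_z\varphi$ is an ordinary function $\kappa$, symmetric in its four points. For ordered points with consecutive distances $a,b,c$, it equals

$$m(a,b,c)=\langle\psi,Pe^{-aH}Pe^{-bH}Pe^{-cH}P\psi\rangle\tag{6}$$

minus the three Wick pairings. The pairing $C(a)C(c)$ is the ground-state contribution to $e^{-bH}$. Hence

$$\begin{aligned}\kappa(a,b,c)={}&\langle Pe^{-aH}u,(e^{-bH}-\Pi_0)Pe^{-cH}u\rangle\\&-C(a+b)C(b+c)-C(a+b+c)C(b).\end{aligned}\tag{7}$$

The connected function of the phase differences $\varphi(z_j)-\varphi(0)$, as measured in ref. [1], is

$$G^{(4)}_{\rm con}(\boldsymbol z,0)=\int_0^{z_1}\!\!\cdots\int_0^{z_4}\kappa\ d^4z'.$$

Knowing it is equivalent to knowing $\kappa$.

Since $u'$ is square integrable, (3) gives $\|Pe^{-aH}u\|\le\text{const}\,e^{-\Delta\operatorname{Re}a}$. Thus (7) is continuous for $a,b,c\ge0$. It extends holomorphically to positive real parts, where

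$$|\kappa(a,b,c)|\le\text{const}\;e^{-\Delta\operatorname{Re}(a+b+c)}.\tag{8}$$

For $a,b,c>0$, we can expand (7) in an absolutely convergent series $\sum\kappa[E,F,E']\,e^{-Ea-Fb-E'c}$. For $F>0$, the coefficients are

$$\begin{aligned}\kappa[E,F,E']={}&\langle P\Pi_Eu,\Pi_FP\Pi_{E'}u\rangle\\&-\mu(E)\mu(E')\,\delta_{F,E+E'}-\mu(E)\mu(F-E)\,\delta_{E,E'}.\end{aligned}\tag{9}$$

Only finitely many exponents lie below any given bound. The function $\kappa$ therefore determines all its coefficients, as one sees by removing the slowest exponentials one at a time.

### 1.3 Highly excited states of the transfer operator

We use the following standard facts about Hill's operator [14,15]. Let $\varepsilon(k)=Dk^2/2+W_0$.

1. At high energy the eigenvalues come in pairs, one pair for each large wavenumber $k\in(2\pi/p)\mathbb N$. Both members equal $\varepsilon(k)+o(1)$.
2. Any real normalized eigenfunction of such a pair is $\sqrt2\cos(k\varphi+\alpha)+O(1/k)$, uniformly in $\varphi$, for some phase $\alpha$. Its derivative is $-\sqrt2k\sin(k\varphi+\alpha)+O(1)$.
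3. If $V$ is smooth, both members of a pair have the same asymptotic expansion to all orders in $1/k$.

We also need a commutator identity. Let $Hf=Ef$ and $Hv=Fv$. Differentiating the first equation and taking the scalar product with $v$ gives

$$(F-E)\langle v,Pf\rangle=-D\langle v,W'f\rangle.\tag{10}$$

For an even potential of period $2\pi$, let $e_n=\sqrt2\sin n\varphi+O(1/n)$ be the $n$-th odd eigenfunction and $E_n$ its eigenvalue. Since $u$ is then odd, $\mu(E_n)=\langle e_n,u\rangle^2$.

## 2 Recovering the potential from the fourth-order function

We state the result in section 2.1. The proof recovers first the two-point function and $\lambda_T$, then the strengths of the harmonics of $V$, and finally their phases. Section 2.5 gives an explicit test for the cosine.

### 2.1 The uniqueness theorem

**Theorem 1.** *Let $(D,V)$ be a model of period $2\pi$ for which $S$ is infinite. Let $(\tilde D,\tilde V)$ be any model, of any period, with $\tilde\kappa=\kappa$.*

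*(a) Then $\tilde D=D$, $\tilde C=C$, and $|\tilde V_\nu|=|V_\nu|$ for all real $\nu\neq0$.*

*(b) The two models are equivalent if, in addition, one of the following holds:*

- *(i) $V_k\le0$ for all $k\ne0$;*
- *(ii) $V$ is smooth and $V_k\ge0$ for all $k\neq0$;*
- *(iii) $V$ is even, and $\{n:E_n\in S\}$ contains arbitrarily long runs of consecutive integers.*

The hypothesis on $S$ says that $C$ is not a finite sum of exponentials. We show in appendix A that it holds for every non-constant trigonometric polynomial and for every potential that is not real analytic. Condition (iii) is verified there as well. Together this gives the following.

**Corollary 2.** *The function $\kappa$ determines the model up to equivalence, among all models, in each of these cases:*

1. *the sine-Gordon model, at every $\lambda_T$ and every $q>0$;*
2. *every non-constant potential $J_1\cos\varphi+J_2\cos2\varphi$;*
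3. *every non-constant sum $\sum_{k=1}^rJ_k\cos k\varphi$ whose nonzero $J_k$ have the same sign;*
4. *the periodic continuation of $g|\varphi|^s$ from $[-\pi,\pi]$, for every $g\ne0$ and every $s>0$ with $s\ne1$;*
5. *a dense $G_\delta$ set of even potentials, for each $D$.*

*In these cases $\kappa$ determines the correlation functions of phase differences at all orders.*

Case 2 reduces to case 3, because a shift by $\pi$ reverses the sign of $J_1$. Case 4 contains the three potentials that were compared with the cosine in ref. [1].

### 2.2 The two-point function and the coherence length

Although the Wick pairings have been subtracted in $\kappa$, they can be recovered from it. Fix $\delta>0$. By fact 1, two large eigenvalues differ either by $o(1)$ or by an amount that tends to infinity. So for large $E$, the numbers $E$ and $E+\delta$ are not both eigenvalues. Equation (9) then reduces to

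$$\kappa[E,E+\delta,E]=-\mu(E)\mu(\delta).\tag{11}$$

The same holds for the second model. Hence

$$\mu(E)\mu(\delta)=\tilde\mu(E)\tilde\mu(\delta)$$

for all $E$ above a threshold that depends on $\delta$.

Choose $\delta_0\in S$. As $S$ is infinite, the left side is positive for $\delta=\delta_0$ and arbitrarily large $E$. Therefore $\rho=\tilde\mu(\delta_0)/\mu(\delta_0)$ is positive, and $\tilde\mu(E)=\mu(E)/\rho$ for all large $E\in S$. Inserting this for arbitrary $\delta$ gives $\tilde\mu(\delta)=\rho\mu(\delta)$. Taking for $\delta$ a large element of $S$ gives $\rho=1/\rho$. Thus $\tilde\mu=\mu$ and $\tilde C=C$.

For $E\in S$, define the normalized eigenfunctions $f_E=\Pi_Eu/\sqrt{\mu(E)}$, and set

$$\Gamma(E,F,E')=\langle Pf_E,\Pi_FPf_{E'}\rangle .$$

For $F>0$, (9) shows that $\Gamma$ is the same in both models. This is also true for $F=0$, because $\langle\psi,Pf_E\rangle=-\sqrt{\mu(E)}$. Summing over $F$ and using (3), we get

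$$D\big(E\delta_{E,E'}-\langle f_E,Wf_{E'}\rangle\big)=\tilde D\big(E\delta_{E,E'}-\langle\tilde f_E,\tilde W\tilde f_{E'}\rangle\big).$$

Both potentials are bounded, so the limit $E=E'\to\infty$ gives $\tilde D=D$. Consequently

$$\langle f_E,Wf_{E'}\rangle=\langle\tilde f_E,\tilde W\tilde f_{E'}\rangle\qquad(E,E'\in S).\tag{12}$$

By fact 2 and the Riemann–Lebesgue lemma, the diagonal elements tend to the means of the potentials. Hence $\tilde W_0=W_0$, and both models have the same function $\varepsilon(k)$.

### 2.3 The strengths of the harmonics

For large $E\in S$, let $k_E$ and $\tilde k_E$ be the wavenumbers of $f_E$ and $\tilde f_E$. Both $\varepsilon(k_E)$ and $\varepsilon(\tilde k_E)$ equal $E+o(1)$, so

$$k_E-\tilde k_E=o(1/k_E).\tag{13}$$

For real $\nu>0$, consider

$$B_E(\nu)=\sum_{F:\ |F-\varepsilon(k_E+\nu)|<1}(F-E)^2\,\Gamma(E,F,E).$$

If $\nu$ is not a multiple of $2\pi/p$, the window contains no eigenvalue for large $E$. In this case also $W_\nu=0$.

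Otherwise the window contains exactly one pair, with real orthonormal eigenfunctions $v_1,v_2$. By (10),

$$B_E(\nu)=D^2\big(\langle v_1,W'f_E\rangle^2+\langle v_2,W'f_E\rangle^2\big).$$

Now insert fact 2. Orthogonality forces the phases of $v_1$ and $v_2$ to differ by $\pi/2+o(1)$ modulo $\pi$. Since $W'$ is integrable, the terms with wavenumber $2k_E+\nu$ tend to zero. Up to signs and errors $o(1)$, the two matrix elements are the real and imaginary parts of $i\nu W_\nu$ times a common phase factor.

In both cases we therefore find

$$\lim_{E\to\infty,\ E\in S}B_E(\nu)=D^2\nu^2|W_\nu|^2.$$

By (13), $\varepsilon(\tilde k_E+\nu)-\varepsilon(k_E+\nu)\to0$. The same windows and the same argument thus apply to the second model, which has the same $\Gamma$. This gives $|\tilde W_\nu|=|W_\nu|$ and proves part (a).

In particular, $\tilde W$ has period $2\pi$. From now on we use this period for both models, so that $\tilde k_E=k_E$ for large $E$.

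### 2.4 The phases of the harmonics

Let $\Lambda=\{k\ne0:W_k\ne0\}$, and let $\mathcal G\subset\mathbb Z$ be the group it generates. It suffices to show that

$$\prod_i\tilde W_{k_i}=\prod_iW_{k_i}\quad\text{whenever all }k_i\in\Lambda\text{ and }\sum_ik_i=0.\tag{14}$$

Indeed, $\chi(\sum_ik_i)=\prod_i\tilde W_{k_i}/W_{k_i}$ is then a well-defined character of $\mathcal G$. Hence $\chi(k)=e^{ik\theta}$ for some $\theta$, which means $\tilde W(\varphi)=W(\varphi+\theta)$. This is the classical argument of ref. [16].

Note that (14) follows by telescoping if there are numbers $\zeta_j$ of modulus one with

$$\tilde W_k/W_k=\zeta_{j+k}/\zeta_j\qquad(j\in\mathcal G,\ k\in\Lambda).\tag{15}$$

**Case (i).** We use a Perron–Frobenius comparison in Fourier space. For $v=\sum_jv_je^{ij\varphi}$,

$$\langle v,Hv\rangle=\sum_j\varepsilon(j)|v_j|^2+\sum_j\sum_{k\ne0}W_k\,\overline{v_{j+k}}\,v_j .$$

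Take $v_j=|\tilde\psi_j|$, the moduli of the Fourier coefficients of $\tilde\psi$. Since $W_k=-|\tilde W_k|$,

$$0=\langle\tilde\psi,\tilde H\tilde\psi\rangle\ge\langle v,Hv\rangle\ge0.$$

So $Hv=0$, and equality holds term by term:

$$\tilde W_k\,\overline{\tilde\psi_{j+k}}\,\tilde\psi_j=W_kv_{j+k}v_j .$$

The equation $Hv=0$ reads $\varepsilon(j)v_j=\sum_{k\neq0}|W_k|v_{j-k}$. Thus $v_j=0$ implies $v_{j-k}=0$ for every $k\in\Lambda$. As $v_0>0$, no $v_j$ with $j\in\mathcal G$ vanishes. Equation (15) follows with $\zeta_j=\tilde\psi_j/v_j$.

**Case (ii).** Here we compare the heat invariants of the two operators [17]. By part (a), $\tilde W$ is smooth as well. The operators share an eigenvalue in infinitely many pairs, so their expansions in fact 3 coincide. Corresponding eigenvalues then differ by less than any power of $1/k$. It follows that

$$\operatorname{Tr}e^{-tH}-\operatorname{Tr}e^{-t\tilde H}\quad\text{extends smoothly to }t=0.\tag{16}$$

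On the other hand, let $\beta$ be a standard Brownian bridge on $[0,1]$. Up to an exponentially small error as $t\to0$, the Feynman–Kac formula gives

$$\operatorname{Tr}e^{-tH}=\sqrt{\frac{2\pi}{Dt}}\ \mathbb E\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\exp\left[-t\int_0^1W(\varphi+\sqrt{Dt}\,\beta_s)\,ds\right].$$

We factor out $e^{-tW_0}$ and expand the exponential. The term of degree $j$ is

$$\frac{(-t)^j}{j!}\sum_{\substack{k_1,\dots,k_j\in\Lambda\\k_1+\dots+k_j=0}}W_{k_1}\cdots W_{k_j}\int_{[0,1]^j}\exp\left[-\frac{Dt}2\operatorname{Var}\Big(\sum_ik_i\beta_{s_i}\Big)\right]d^js .$$

Expanding the remaining exponential, we obtain the asymptotic series

$$\operatorname{Tr}e^{-tH}\sim\sqrt{\frac{2\pi}{Dt}}\,e^{-tW_0}\sum_{N\ge0}(-t)^N\tau_N,$$

$$\tau_N=\sum_{j\le N}\ \sum_{k_1+\dots+k_j=0}w_N(k_1,\dots,k_j)\,W_{k_1}\cdots W_{k_j}.$$

The weights $w_N$ are nonnegative, polynomially bounded and independent of the potential. For $j=N$ they equal $1/N!$.

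This series contains only half-integer powers of $t$, so (16) forces $\tilde\tau_N=\tau_N$. In the real part of $\tau_N-\tilde\tau_N$, every term is nonnegative, because $W_k=|\tilde W_k|$. Every term therefore vanishes, and the terms with $j=N$ give (14).

**Case (iii).** For $E_n\in S$, choose the sign $\eta_n$ so that $\eta_nf_{E_n}=e_n$. With the same signs, write

$$\eta_n\tilde f_{E_n}=\sqrt2\cos(n\varphi+\alpha_n)+O(1/n).$$

Fix $k\ge1$ and let $n\to\infty$ with $E_n,E_{n+k}\in S$. Equation (12) becomes

$$\operatorname{Re}\left[\tilde W_ke^{-i(\alpha_{n+k}-\alpha_n)}\right]=W_k+o(1).$$

Here $W_k$ is real and $|\tilde W_k|=|W_k|$. The quantity in square brackets must therefore itself tend to $W_k$.

Let $n_l\to\infty$ be the centres of runs whose lengths tend to infinity. Along a diagonal subsequence, $e^{i\alpha_{n_l+j}}$ converges to some $\zeta_j$ for each integer $j$. This gives (15) for $k>0$, and complex conjugation gives it for $k<0$. The proof of Theorem 1 is complete. ∎

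### 2.5 A sum rule for the sine-Gordon model

For smooth potentials, the cosine can also be recognized from a single number. In this case $\kappa$ is smooth for $a,b,c\ge0$. We define

$$\mathcal A=2\partial_a-\partial_b,\qquad\mathcal A'=2\partial_c-\partial_b,\qquad\mathcal B=\partial_a-3\partial_b+3\partial_c .$$

**Theorem 3.** *For every model with smooth $V$,*

$$Q:=\frac{C''(0)}{D^2}-\left[\frac{2\,\partial_a\mathcal B\kappa}{D^4}+\frac{2\,\partial_b\mathcal A\mathcal A'\kappa}{D^5}\right]_{a=b=c=0}=\big\langle(V'+V''')^2\big\rangle ,\tag{17}$$

*where the right side is a thermal average. Hence $Q\ge0$, with equality exactly when $V=J\cos(\varphi+\theta)+\text{const}$.*

To prove this, we use $H\psi=0$ and the commutators

$$\begin{aligned}PH-HP&=DW',\\P^2H-2PHP+HP^2&=D^2W'',\\P^3H-3P^2HP+3PHP^2-HP^3&=D^3W'''.\end{aligned}$$

The first gives $Hu=-DW'\psi$, and so $C''(0)=D^2\langle V'^2\rangle$.

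Each derivative of (6) inserts a factor $-H$ between two operators $P$. The other two commutators therefore give

$$\mathcal A\mathcal A'm(0,b,0)=D^4\langle W''\psi,e^{-bH}W''\psi\rangle,$$

$$\mathcal Bm(a,0,0)=-D^3\langle u,e^{-aH}W'''\psi\rangle .$$

It remains to consider the Wick pairings. At $a=c=0$, the operator $\mathcal A\mathcal A'$ turns the three pairings into

$$4C'(0)^2,\qquad 2C'(b)^2-2C(b)C''(b),\qquad 2C(b)C''(b)-2C'(b)^2 .$$

Their sum is independent of $b$. At $b=c=0$, the operator $\mathcal B$ turns them into

$$C'(a)C(0)+3C(a)C'(0),\qquad-2C'(a)C(0),\qquad C'(a)C(0)-3C(a)C'(0).$$

Their sum is zero.

Using $\langle f\psi,Hf\psi\rangle=\frac D2\langle f'^2\rangle$, we find at the origin

$$\partial_b\mathcal A\mathcal A'\kappa=-\tfrac12D^5\langle V'''^2\rangle,\qquad\partial_a\mathcal B\kappa=-D^4\langle V'V'''\rangle .$$

This proves (17). The case of equality follows because the thermal density $\psi^2$ is positive. ∎

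Note that $Q$ also bounds the distance from a cosine:

$$\sum_\nu\nu^2(\nu^2-1)^2|V_\nu|^2\le Q/\min\psi^2 .$$

## 3 Robustness of the result

So far we assumed that the phase is observed perfectly. We now include the imaging process and the evolution after decoupling. Both act linearly on the phase.

### 3.1 Finite imaging resolution and noise

Suppose that the measured phase is

$$\varphi_{\rm obs}=R*\varphi+\xi,\qquad\hat R(k)=h(k)\,e^{-\sigma^2k^2/2}.\tag{18}$$

The Gaussian factor is the effective point spread function of ref. [1], and its width $\sigma>0$ need not be known. The noise $\xi$ is any Gaussian field independent of $\varphi$, with unknown mean and covariance. The filter $h$ is known. It is real, even, smooth and nonzero almost everywhere, and it and its derivatives are polynomially bounded. Plain imaging corresponds to $h=1$.

**Theorem 4.** *Let $(D,V)$ be a model of period $2\pi$ with infinite $S$. Let a second model be observed through the same $h$, with its own width $\tilde\sigma>0$ and its own noise. Suppose that the measured functions $G^{(4)}_{\rm con}(\boldsymbol z,0)$ agree for all $z_j$ in some open interval. Then $\tilde\sigma=\sigma$ and $\tilde\kappa=\kappa$, so Theorem 1 applies.*

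Independent Gaussian noise does not contribute to a fourth cumulant. By (8), $\kappa$ has a bounded continuous Fourier transform $K(\boldsymbol k)$ on the hyperplane $k_1+\dots+k_4=0$. The measured cumulant of the phase gradient has the Fourier transform

$$K(\boldsymbol k)\,e^{-\sigma^2|\boldsymbol k|^2/2}\prod_jh(k_j).$$

Because of the Gaussian factor, this cumulant is an entire function of the positions. Agreement on an open set therefore implies agreement everywhere. Dividing by the filters almost everywhere and using continuity, we get

$$Ke^{-\sigma^2|\boldsymbol k|^2/2}=\tilde Ke^{-\tilde\sigma^2|\boldsymbol k|^2/2}.\tag{19}$$

Assume $\tilde\sigma>\sigma$. Then $K$ has Gaussian decay, so $\kappa$ is entire. Fix $z_2<z_3<z_4$ and regard $\kappa$ as a function of complex $z_1$.

The lines $\operatorname{Re}z_1=z_j$, for $j=2,3,4$, cut the plane into four regions. In each region, $\kappa$ is the continuation of (7) for one ordering of the points, with all three distances having positive real part. By (8), it is bounded there. Liouville's theorem and the decay at large real $z_1$ now give $\kappa\equiv0$.

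If $\tilde\sigma<\sigma$, the same argument gives $\tilde\kappa\equiv0$, and again $\kappa\equiv0$ by (19). But (11) shows that $\kappa\not\equiv0$ when $S$ is infinite. Hence $\tilde\sigma=\sigma$ and $\tilde K=K$. ∎

Fourth order is the lowest order at which such a statement can hold. For even potentials, all odd cumulants of phase differences vanish. The two-point functions of any two models can be made equal by adding to each a Gaussian field with the covariance of the other.

### 3.2 Switching off the tunnel coupling

In the model used in chapter 6 of ref. [1], the initial density fluctuations are Gaussian and independent of the phase. After decoupling, each mode of the phase evolves as

$$\varphi_k(t)=\cos(\Omega_kt)\,\varphi_k(0)+\text{a term linear in the initial density fluctuations}.$$

The Luttinger liquid has $\Omega_k=c_s|k|$, with $c_s$ the speed of sound. Bogoliubov theory has $\Omega_k=c_s|k|\sqrt{1+\xi_h^2k^2/4}$, with $\xi_h$ the healing length.

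In both cases the imaged phase has the form (18) with $h(k)=\cos(\Omega_kt)$. This filter is entire and has only isolated zeros, and on the real axis its derivatives are polynomially bounded. Theorem 4 therefore applies at every known time $t$. For all models in Corollary 2, the fourth-order function at any one time determines the initial $\lambda_T$ and $V$. The temperature of the density fluctuations need not be known.

For the Luttinger liquid this remains true as $t\to\infty$. The non-Gaussian part of the phase is

$$\tfrac12\left[\varphi(z-c_st,0)+\varphi(z+c_st,0)\right],$$

so its fourth cumulant has 16 terms. By (8), the 14 terms that mix the two directions vanish in the limit. The other two each equal $1/16$ of the initial cumulant. The limiting connected function is thus one eighth of the initial one, a memory effect of the kind discussed in refs. [10,11]. By Theorem 4, it still determines the model.

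## 4 Conclusion and outlook

Within thermal models of the form (1), the connected fourth-order function identifies the sine-Gordon Hamiltonian for the phase. The similar curves for $M^{(4)}$ in ref. [1] belong to models whose full fourth-order functions are pairwise different, for all nonzero couplings and all temperatures. Likewise, the decay of $M^{(4)}$ after decoupling removes none of the information about the potential.

The results have definite limits. Theorems 1 and 4 concern exact correlation functions, and they give no bound on the number of experimental shots required. Undoing the imaging blur amplifies statistical errors strongly. The sum rule (17) needs short-distance information that the imaging suppresses. Phase unwrapping errors are not of the form (18), and we have not treated quantum fluctuations or inhomogeneous traps.

We also do not know whether conditions (i)–(iii) can be dropped. Without them, part (a) of Theorem 1 still fixes $\lambda_T$ and the strength of every harmonic whenever $S$ is infinite. Only the relative phases of the harmonics then remain in question.

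## Appendix A: Potentials that fulfil the hypotheses

### A.1 Trigonometric polynomials

Let $W$ be a trigonometric polynomial of degree $r\ge1$. If $S$ were finite, the functions $H^j\psi'$ would span a finite-dimensional space. We show that they do not.

For a rational function of $w=e^{i\varphi}$, let $\deg$ denote its order of growth as $w\to\infty$. Differentiation in $\varphi$ does not raise the degree, and it preserves a nonzero degree.

Suppose first that $\psi'/\psi$ is not rational in $w$. Then a representation $A\psi+B\psi'$ with trigonometric polynomials $A,B$ is unique. Using $D\psi''=2W\psi$ and $H\psi'=-W'\psi$, we find

$$H(A\psi+B\psi')=-\left(\tfrac D2A''+2B'W+BW'\right)\psi-\left(DA'+\tfrac D2B''\right)\psi'.$$

Assume $\deg B=lr$ and $\deg A\le lr+r/2$, which holds for $\psi'$ with $l=0$. The leading coefficient of $2B'W+BW'$ carries the nonzero factor $i(2l+1)r$. One application of $H$ therefore gives $\deg A=(l+1)r$ and $\deg B\le lr+r/2$. A second application gives $\deg B=(l+1)r$ and $\deg A\le(l+1)r+r/2$. By induction, the functions $H^{2l}\psi'$ have different values of $\deg B$ and are linearly independent.

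Suppose instead that $y=\psi'/\psi$ is rational in $w$. The Riccati equation $y'+y^2=2W/D$ gives $\deg y=r/2$. For rational $A$,

$$H(A\psi)=-\left(\tfrac D2A''+DyA'\right)\psi,$$

which raises a positive degree by exactly $r/2$. Starting from $A=y$, we again obtain linear independence.

### A.2 Potentials that are not real analytic

If $S$ is finite, then $\psi'=\sum_{E\in S}v_E$ with eigenfunctions $v_E$. They satisfy

$$\tfrac D2v_E''=(W-E)v_E,\qquad W=\frac{D}{2\psi}\sum_{E\in S}v_E'.$$

This is a closed system of ordinary differential equations for $\psi$ and the $v_E$. Its right side is analytic for $\psi>0$. Hence its solution, and with it $W$, is real analytic.

### A.3 The potentials $g|\varphi|^s$

Let $\Phi=W'\psi$. By (10), $E_n\langle e_n,u\rangle=-D\langle e_n,\Phi\rangle$. We show that $I_n=\int_0^\pi e_n\Phi\,d\varphi$ is nonzero for all large $n$, which implies (iii).

For $s>1$, the function $\Phi$ is absolutely continuous on $[0,\pi]$, with $\Phi(0)=0$ and $\Phi(\pi^-)\ne0$. Integration by parts gives

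$$E_nI_n=-\tfrac D2e_n'(\pi)\Phi(\pi^-)+\tfrac D2\int_0^\pi e_n'\Phi'\,d\varphi+\int_0^\pi We_n\Phi\,d\varphi.$$

By fact 2, the first term is of exact order $n$. The second is $o(n)$ by the Riemann–Lebesgue lemma, and the third is bounded.

For $0<s<1$, the function $\Phi-gs\psi(0)\varphi^{s-1}$ has bounded variation on $[0,\pi]$. Fact 2 then gives

$$I_n=\sqrt2\,gs\,\psi(0)\,n^{-s}\int_0^\infty x^{s-1}\sin x\,dx+O(1/n).$$

The integral equals $\Gamma(s)\sin(\pi s/2)>0$, where $\Gamma$ is here Euler's gamma function. So $I_n\neq0$ for large $n$.

### A.4 Generic even potentials

Fix $D$ and consider the Banach space of even, absolutely continuous potentials of period $2\pi$. The ground state and $e_n$ are nondegenerate in their parity sectors. Hence $\mu(E_n)$ is continuous on this space and real analytic along every line [18].

For $V=g\cos n\varphi$, first-order perturbation theory gives

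$$\mu(E_n)=2g^2/n^2+O(g^3),$$

which is positive for small $g\neq0$. On the line joining any potential to such a one, the zeros of $\mu(E_n)$ are therefore isolated. Thus $\mu(E_n)>0$ on an open dense set. By Baire's theorem, this holds for all $n$ simultaneously on a dense $G_\delta$ set, where (iii) is fulfilled.

## References

[1] T. Schweigler, *Correlations and dynamics of tunnel-coupled one-dimensional Bose gases*, PhD thesis, TU Wien (2019), arXiv:1908.00422.

[2] T. Schweigler et al., Nature **545**, 323 (2017).

[3] T. V. Zache, T. Schweigler, S. Erne, J. Schmiedmayer and J. Berges, Phys. Rev. X **10**, 011020 (2020).

[4] R. Ott et al., *Hamiltonian learning in quantum field theories*, arXiv:2401.01308.

[5] M. Tóth, J. H. Pixley, G. Takács and M. Kormos, *Finite temperature correlation functions of the sine-Gordon model*, arXiv:2604.12585.

[6] B. C. Nagy, M. Kormos and G. Takács, *Full counting statistics in the sine-Gordon model*, arXiv:2601.05079.

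[7] R. Hübener, A. Mari and J. Eisert, Phys. Rev. Lett. **110**, 040401 (2013).

[8] A. Steffens et al., Nat. Commun. **6**, 7663 (2015).

[9] T. Schweigler et al., Nat. Phys. **17**, 559 (2021).

[10] S. Sotiriadis, Phys. Rev. A **94**, 031605(R) (2016).

[11] M. Gluza et al., SciPost Phys. **12**, 113 (2022).

[12] D. J. Scalapino, M. Sears and R. A. Ferrell, Phys. Rev. B **6**, 3409 (1972).

[13] S. Beck, I. E. Mazets and T. Schweigler, Phys. Rev. A **98**, 023613 (2018).

[14] M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973), chapter 4.

[15] V. A. Marchenko, *Sturm–Liouville Operators and Applications* (Birkhäuser, 1986), chapter 1.

[16] R. L. Adler and A. G. Konheim, Proc. Amer. Math. Soc. **13**, 425 (1962).

[17] H. P. McKean and P. van Moerbeke, Invent. Math. **30**, 217 (1975).

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), chapter VII.
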